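\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eu}{eu}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bfv}{\mathbf{v}}
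\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\uw}{\underline{\mathbf{w}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\off}{\mathrm{off}}
\newcommand{\ad}{\mathrm{ad}}

\title[Deletion, contraction and Kac polynomials]{Deletion, contraction and Kac polynomials beyond the toric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take any quiver and any dimension vector, and prescribe the ranks of the linear maps along a forest of edges. We prove that the absolutely indecomposable representations with these ranks are counted by a polynomial with non-negative coefficients, and we determine its degree and when it vanishes. The same holds for representations of an acyclic quiver with prescribed top. The corresponding rank strata of a generic affine Nakajima quiver variety have no odd cohomology, and these polynomials give their Betti numbers. For toric representations this is the deletion/contraction recursion of the Tutte polynomial; for the empty forest it is Kac's positivity conjecture.
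\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a graph is built from two moves, the deletion and the contraction of an edge. Both moves have a meaning for representations of quivers, provided that all the vector spaces involved are lines. This article is about what replaces them for an arbitrary dimension vector. We begin with the case of lines.

Let $Q$ be a quiver with underlying graph $\Gamma$. The {\em Kac polynomial} $A_{\bfv}(q)$ counts the isomorphism classes of absolutely indecomposable representations of $Q$ over $\bF_q$ with dimension vector $\bfv$. If $Q$ is connected and $\bfv=(1,\dots,1)$, it is the specialisation $\mathbf T_\Gamma(1,q)$ of the Tutte polynomial \cite{HS}. The map attached to a non-loop edge $e$ is then either zero or invertible, and separating the two cases gives
\begin{equation}\label{eq:toric}
A_{\bfv}^Q(q)=A_\bfv^{Q\backslash e}(q)+A_{\bfv/e}^{Q/e}(q).
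\end{equation}
Abdelgadir, Mellit and Rodriguez Villegas \cite{AMRV} lifted this recursion to the toric Nakajima quiver variety, which they decomposed into cells indexed by spanning trees. Their argument shows directly why $A_\bfv(q)$ has non-negative coefficients.

For general $\bfv$, non-negativity was conjectured by Kac \cite{Kac}. It was proved for indivisible $\bfv$ by Crawley-Boevey and Van den Bergh \cite{CBVdB} and in general by Hausel, Letellier and Rodriguez Villegas \cite{HLRV}; Davison \cite{DavPurity} gave a second proof. There is also an evident substitute for \eqref{eq:toric}: sort the representations by the rank of the map attached to $e$. Rank zero is deletion and an invertible map is contraction. The ranks in between do not correspond to minors of $Q$, and one has to ask whether they too contribute positively.

We show that they do, and that many ranks may be prescribed at once. Let $F$ be a set of edges containing no cycle of $\Gamma$, and let $A_{\bfv,\bfr}(q)$ count the absolutely indecomposable representations in which each $e\in F$ has rank $r_e$. Our first main result, Theorem~\ref{thm:positive}, is that for every $Q$, $\bfv$ and $\bfr$
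\begin{equation}\label{eq:main1}
A_{\bfv,\bfr}(q)\in\bN[q].
\end{equation}
The hypothesis on $F$ cannot be dropped, even in the toric case. We work with a slightly wider notion of forest (Definition~\ref{def:forest}), so that \eqref{eq:main1} also covers the representations of an acyclic quiver with a prescribed top, or equivalently with a prescribed projective cover. Kac's theorem on roots has a counterpart as well: $A_{\bfv,\bfr}$ is non-zero exactly when $(\bfv,\bfr)$ is a root of a subdivided quiver, and it is then monic of an explicit degree (Theorem~\ref{thm:roots}).

The second main result is geometric. Let $\bfv$ be indivisible and let $\cM$ be the Nakajima quiver variety for a generic value of the complex moment map; write $2p(\bfv)$ for its dimension. The ranks cut $\cM$ into locally closed pieces $\cM_\bfr$. Theorem~\ref{thm:strata} says that these have no compactly supported cohomology in odd degrees and that
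\begin{equation}\label{eq:main2}
\sum_j \dim H_c^{2j}(\cM_\bfr)\,q^j=q^{p(\bfv)}A_{\bfv,\bfr}(q).
\end{equation}
So the cohomology of $\cM$ is assembled from that of the pieces without cancellation, as it is in the toric case. This is a statement about cohomology: we do not obtain a decomposition of $\cM$ into affine cells.

The known proofs of positivity do not apply to \eqref{eq:main1} as they stand. Those of \cite{CBVdB,HLRV} start from the purity of the cohomology of a quiver variety, and purity is not inherited by locally closed subsets. That of \cite{DavPurity} uses the integrality theorem of Davison and Meinhardt \cite{DM}. It extends to Serre subcategories \cite{DavPreproj}, but ranks are not additive in short exact sequences. They are additive in direct sums, and our argument uses only direct sums.

It runs as follows. As in \cite{DavPurity}, we consider pairs consisting of a representation and a nilpotent endomorphism, and we sort them by Jordan type. The rank conditions impose certain Euler classes as relations on the cohomology of each stratum. These form a regular sequence, because their zero locus is described by forests on the set of Jordan blocks. Letting eigenvalues collide then makes the Chow groups of all such pairs into a commutative algebra. A coproduct shows that this algebra is free, and $A_{\bfv,\bfr}(q)/(q-1)$ counts its generators. For \eqref{eq:main2} we combine the same calculation on Jordan strata with an argument on depth.

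Several of these ingredients have a history. The generating function is a form of Hua's formula \cite{Hua}, and subdividing a quiver to record a rank is a device of Wiedemann \cite{Wiedemann}. Factorisation over configurations of eigenvalues was used to prove integrality by Kontsevich and Soibelman \cite{KS}. Our coproduct is modelled on the localised coproduct of \cite{DavCoHA}, see also \cite{JKL}, and Dotsenko and Mozgovoy \cite{DotsMoz} deduce positivity for symmetric quivers from a structure of this type. For $F$ empty, the spaces we use are those underlying the loop-nilpotent cohomological Hall algebra studied in \cite{JN}. In other directions, Li and Ren \cite{LR} treat edge contraction for cohomological Hall algebras, and Vernet \cite{Vernet} extends the toric recursion of \cite{AMRV} to truncated polynomial rings.

Section~\ref{sc:back} fixes notation and reduces prescribed ranks to maximal ranks. Section~\ref{sc:count} contains the count and the calculation on Jordan strata. We prove \eqref{eq:main1} in Section~\ref{sc:positive} and \eqref{eq:main2} in Section~\ref{sc:variety}. Section~\ref{sc:example} works out an example.

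\section{Background and notation}\label{sc:back}

\subsection{Quivers}
A quiver $Q$ has a finite set of vertices $Q_0$, a finite set of edges $Q_1$, and head and tail maps $h,t\colon Q_1\to Q_0$. We allow loops and multiple edges and do not assume that $Q$ is connected. For a field $\bk$ and $\bfv\in\bN^{Q_0}$ we put $V_i=\bk^{v_i}$ and
$$
R_\bfv=\bigoplus_{e\in Q_1}\Hom(V_{t(e)},V_{h(e)}),\qquad G_\bfv=\prod_{i\in Q_0}\GL(V_i),\qquad \fg_\bfv=\bigoplus_{i\in Q_0}\End(V_i).
$$
Points $x=(x_e)$ of $R_\bfv$ are representations of $Q$. We write $|\bfv|=\sum_i v_i$ and
$$
p(\bfv)=\dim R_\bfv-\dim G_\bfv+1.
$$
Kac's theorem \cite{Kac} states that $A_\bfv(q)$ is a polynomial, that it is non-zero if and only if $\bfv$ is a positive root of $Q$, and that it is then monic of degree $p(\bfv)$.

For a non-loop edge $e$, the quiver $Q\backslash e$ is obtained by removing $e$, and $Q/e$ by removing $e$ and identifying its two ends. If $v_{t(e)}=v_{h(e)}$, then $\bfv/e$ is the dimension vector of $Q/e$ which takes this common value at the new vertex and agrees with $\bfv$ elsewhere.

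\subsection{Blocks and forests}

\begin{defn}\label{def:forest}
A {\em block} $b$ consists of a vertex $c(b)$, its {\em centre}, and a non-empty set of non-loop edges which either all end at $c(b)$ or all start at $c(b)$. The other ends of these edges are the {\em feet} of $b$. A {\em forest} is a set $F$ of blocks with distinct centres, for which $Q_0$ admits a total order such that every block has its centre later than all its feet.
\end{defn}

The condition on the order implies that no edge lies in two blocks of $F$. A representation $x$ attaches to a block $b$ a single linear map
$$
x_b\colon\bigoplus_{e\in b}V_{t(e)}\to V_{c(b)}\qquad\text{or}\qquad x_b\colon V_{c(b)}\to\bigoplus_{e\in b}V_{h(e)}.
$$
We write $m_b$ for the dimension of the direct sum.

\begin{rem}\label{rem:examples}
There are two main examples.
\begin{enumerate}
\item Take a set of edges containing no cycle of the underlying graph. Choose a root in each of its connected components, and regard every edge as a block centred at its end farther from the root.
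\item Suppose $Q$ has no oriented cycles. At every vertex that is not a source, take the block of all incoming edges. The cokernel of $x_b$ is the top of $x$ at $c(b)$. Dually, the blocks of all outgoing edges describe the socle.
\end{enumerate}
\end{rem}

\begin{notn}
Fix a forest $F$. A {\em rank vector} for $\bfv$ is an $\bfr\in\bN^F$ with $r_b\le\min(m_b,v_{c(b)})$ for all $b$. We let $R_{\bfv,\bfr}\subset R_\bfv$ be the locus where every $x_b$ has rank $r_b$. The number of isomorphism classes of absolutely indecomposable representations in $R_{\bfv,\bfr}(\bF_q)$ is denoted $A_{\bfv,\bfr}(q)$.
\end{notn}

It is convenient to replace these locally closed conditions by open ones.

\begin{defn}
A {\em marked forest} is a forest in which every block is marked either `injective' or `surjective'. A representation is {\em admissible} if every $x_b$ has the property with which $b$ is marked. We write $U_\bfv\subset R_\bfv$ for the open set of admissible representations, and $A^{\ad}_\bfv(q)$ for the number of isomorphism classes of absolutely indecomposable ones over $\bF_q$.
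\end{defn}

A direct sum is admissible if and only if each summand is. We will use this repeatedly.

Given a forest $F$, define the {\em subdivided quiver} $Q^+$ as follows. For each $b\in F$ add a new vertex $[b]$ and detach the edges of $b$ from $c(b)$, attaching them to $[b]$ instead. Then add an edge $[b]\to c(b)$ if the edges of $b$ end at the centre, and an edge $c(b)\to[b]$ if they start there. The old edges of $b$ form a block centred at $[b]$, and the new edge forms a block centred at $c(b)$. These blocks make up a forest $F^+$: in the order, place $[b]$ just before $c(b)$. The two blocks coming from $b$ give two composable linear maps. We mark the first `surjective' and the second `injective'. A pair $(\bfv,\bfr)$ is a dimension vector for $Q^+$.

\begin{lem}\label{lem:subdivide}
Composition gives an equivalence between admissible representations of $Q^+$ and representations of $Q$, and an isomorphism of stacks
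$$[U_{(\bfv,\bfr)}/G_{(\bfv,\bfr)}]\simeq[R_{\bfv,\bfr}/G_\bfv].$$
In particular $A_{\bfv,\bfr}=A^\ad_{(\bfv,\bfr)}$. Moreover
\begin{equation}\label{eq:p}
p(\bfv,\bfr)=p(\bfv)-\sum_{b\in F}(m_b-r_b)(v_{c(b)}-r_b),
\end{equation}
where the left side is computed for $Q^+$.
\end{lem}

\begin{proof}
The inverse functor places the image of $x_b$ at $[b]$. This works in families, since the image of a map of constant rank is a subbundle. Subdividing $b$ changes $p$ by $m_br_b+r_bv_{c(b)}-m_bv_{c(b)}-r_b^2$, which gives \eqref{eq:p}.
\end{proof}

\subsection{Nakajima quiver varieties}\label{ssc:nakajima}
Identify $R_\bfv^*$ with $\bigoplus_e\Hom(V_{h(e)},V_{t(e)})$ by the trace. The moment map $\mu\colon R_\bfv\times R_\bfv^*\to\fg_\bfv$ is
$$
\mu(x,y)_i=\sum_{h(e)=i}x_ey_e-\sum_{t(e)=i}y_ex_e.
$$
Call $\lambda\in\bk^{Q_0}$ {\em generic} if $\lambda\cdot\bfv=0$ and $\lambda\cdot\bfw\neq0$ for all $\bfw$ with $0\le \bfw\le\bfv$ other than $0$ and $\bfv$. Over $\bC$ a generic $\lambda$ exists precisely when $\bfv$ is indivisible. The group $\overline G_\bfv=G_\bfv/\bG_m$ then acts freely on $\mu^{-1}(\lambda)$, which is a principal bundle over the Nakajima quiver variety
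$$\cM=\mu^{-1}(\lambda)/\overline G_\bfv.$$
This variety is smooth and affine, of dimension $2p(\bfv)$ if it is not empty.

We recall its relation to indecomposables, see \cite{CB,CBVdB}. For fixed $x$ the map $y\mapsto\mu(x,y)$ is linear, and its image is the annihilator of $\End(x)$ under the trace pairing. A generic $\lambda$ lies in this annihilator if and only if $x$ is absolutely indecomposable. The solutions $y$ of $\mu(x,y)=\lambda$ then form an affine space of dimension $p(\bfv)+\dim\End(x)-1$.

\subsection{Chow groups}\label{ssc:chow}
Unless stated otherwise, varieties are defined over a finite field $\bF_q$ and considered over its algebraic closure $\bk$; they may be reducible. Cohomology is $\ell$-adic, with coefficients in $\Ql$. For a $G$-variety $X$ we write $\CH^G_j(X)$ for the equivariant Chow group of \cite{EG} with rational coefficients. The index $j$ is the dimension of cycles on the stack $[X/G]$, so it is bounded above but not below.

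We use the operations of \cite{Fulton} on these groups, including the refined Gysin maps and their compatibilities \cite[Chapter~6]{Fulton}, as well as restriction along a homomorphism of groups. We have $\CH^G(G\times^HX)=\CH^H(X)$, and $\CH^{G\times\bG_m}(X)=\CH^G(X)[s]$ when $\bG_m$ acts trivially. Suppose that $\sigma\colon X\to E$ is an equivariant map to a representation, with zero locus $\iota\colon X_0\to X$. Its Gysin map $\sigma^!\colon\CH^G(X)\to\CH^G(X_0)$ satisfies
\begin{equation}\label{eq:gysin}
\iota_*\sigma^!\alpha=\eu(E)\,\alpha,\qquad \sigma^!\iota_*\beta=\eu(E)\,\beta,
\end{equation}
where $\eu$ denotes the equivariant Euler class.

\begin{defn}
A $G$-variety $X$ is {\em even} if $H_c^*([X/G])$ vanishes in odd degrees, every eigenvalue of Frobenius on $H_c^{2j}([X/G])$ equals $q^j$, and the cycle class map $\CH^G_j(X)\otimes\Ql\to H_c^{2j}([X/G])^*$ is bijective for all $j$.
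\end{defn}

If a closed invariant subset and its complement are both even, then so is $X$, and the dimensions of their Chow groups add up to those of $X$. Indeed, the long exact sequence in cohomology breaks into short exact sequences, and one compares their duals with the right exact localisation sequence of Chow groups.

\section{Counting indecomposable representations with rank conditions}\label{sc:count}

In this section and the next we fix a quiver with a marked forest, except in statements about $A_{\bfv,\bfr}$. Put
$$
N_\bfv=\{(x,\varphi)\in U_\bfv\times\fg_\bfv\mid\varphi\text{ is a nilpotent endomorphism of }x\},
$$
and $Z_\bfv(q)=\#N_\bfv(\bF_q)/\#G_\bfv(\bF_q)$. The following form of Hua's formula is standard. We include the proof to show that it survives the restriction to admissible representations.

\begin{lem}\label{lem:hua}
For every prime power $q$,
$$
\sum_\bfv Z_\bfv(q)\,X^\bfv=\exp\Bigg(\sum_{n\ge1}\frac1n\sum_{\bfv\ne0}\frac{A^\ad_\bfv(q^n)}{q^n-1}\,X^{n\bfv}\Bigg).
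$$
\end{lem}

\begin{proof}
The left side is a sum over isomorphism classes of admissible $x$, each weighted by its number of nilpotent endomorphisms divided by $\#\Aut(x)$. Write $x=\bigoplus Y^{m_Y}$ with the $Y$ indecomposable over $\bF_q$, and let $q_Y$ be the order of the field $\End(Y)/\rad\End(Y)$. The radical of $\End(x)$ cancels from the weight, and there are $q^{m^2-m}$ nilpotent $m\times m$ matrices over $\bF_q$. By Euler's identity the left side is therefore
$$
\prod_Y\sum_{m\ge0}\frac{q_Y^{m^2-m}}{\#\GL_m(\bF_{q_Y})}X^{m\dim Y}=\prod_Y\exp\Bigg(\sum_{m\geq1}\frac{X^{m\dim Y}}{m(q_Y^m-1)}\Bigg),
$$
where $Y$ runs over the admissible indecomposables. Those with $q_Y=q^a$ and dimension vector $a\bfv$ correspond to Frobenius orbits of length $a$ of admissible indecomposables of dimension vector $\bfv$ over $\bk$. Such an orbit contributes $a$ to $A^\ad_\bfv(q^n)$ if $a$ divides $n$, and nothing otherwise. Putting $n=am$ gives the formula.
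\end{proof}

The next proposition is where the definition of a forest is used.

\begin{prop}\label{prop:even}
The $G_\bfv$-variety $N_\bfv$ is even. The number $Z_\bfv(q)$ is given by one rational function for all prime powers $q$, and the expansion of this function in powers of $q^{-1}$ is $\sum_j\dim\CH_j^{G_\bfv}(N_\bfv)\,q^j$.
\end{prop}

\begin{proof}
Stratify $N_\bfv$ by the Jordan types of the $\varphi_i$. It is enough to prove the corresponding statements for one stratum. So fix $\varphi$, and regard each $V_i$ as a $\bk[t]$-module, decomposed into Jordan blocks. The stratum is $G_\bfv\times^CU^\varphi$, where $C$ is the centraliser of $\varphi$ and $U^\varphi$ is the set of admissible representations by $\bk[t]$-linear maps. The group $C$ is the semidirect product of a unipotent group and a product $C_0$ of general linear groups. The torus $T$ that scales the Jordan blocks is a maximal torus of $C_0$. Let $S$ be the symmetric algebra over $\bQ$ on the characters of $T$.

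The variety $U^\varphi$ is the product of a vector space and one factor $U_b$ for each $b\in F$. Suppose $b$ is marked `injective', so that $U_b$ is the set of injective module maps $f\colon M\to M'$. One of $M$ and $M'$ is $V_{c(b)}$ and the other is a sum of modules at the feet. Let $M_1,\dots,M_n$ be the Jordan blocks of $M$, with lengths $l_1\ge\dots\ge l_n$ and $T$-characters $\chi_1,\dots,\chi_n$. Let $\eta_1,\eta_2,\dots$ be the characters of the Jordan blocks of $M'$, also in order of decreasing length. Put
$$
K_a=\soc M'\cap t^{l_a-1}M',\qquad k_a=\dim K_a.
$$
Then $K_1\subset\dots\subset K_n$, and $K_a$ has characters $\eta_1,\dots,\eta_{k_a}$. Restriction to the socle is a surjection $\Hom_{\bk[t]}(M_a,M')\to\Hom(\soc M_a,K_a)$. The map $f$ is injective if and only if the spaces $f(\soc M_a)$ are independent lines.

Choose the restrictions $f|_{M_a}$ one after another. Once the first $a-1$ are chosen, the condition on the next is that its image in the vector bundle
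$$
E_a=\Hom\Big(\soc M_a,\;K_a\Big/\sum_{a'<a}f(\soc M_{a'})\Big)
$$
be non-zero. This bundle has rank $k_a-a+1$. We may assume that all these ranks are positive, as otherwise the stratum is empty. The Euler class of $E_a$ is the image of the element $\varepsilon_a\in S$ given by the coefficient of $z^{k_a-a+1}$ in
\begin{equation}\label{eq:euler}
\prod_{j\le k_a}\big(1+z(\eta_j-\chi_a)\big)\Big/\prod_{a'<a}\big(1+z(\chi_{a'}-\chi_a)\big).
\end{equation}
A block marked `surjective' is treated in the same way after transposing $f$. Thus $U^\varphi$ is obtained from a point by repeatedly passing to an affine bundle or to the complement of the zero section in a vector bundle. Let $\varepsilon_1,\dots,\varepsilon_m\in S$ now be the Euler classes that occur, for all the blocks together. The localisation sequence shows that the $T$-equivariant Chow ring of $U^\varphi$ is $S/(\varepsilon_1,\dots,\varepsilon_m)$.

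We claim that $\varepsilon_1,\dots,\varepsilon_m$ is a regular sequence. Take a common zero and consider one block as above. We show by induction on $a$ that at this point $\chi_a=\eta_{\pi(a)}$, for distinct indices $\pi(a)\le k_a$. If this holds for all $a'<a$, then the denominator of \eqref{eq:euler} cancels against factors of the numerator. So the value of $\varepsilon_a$ is the product of the $\eta_j-\chi_a$ over the indices $j\le k_a$ not yet used. One of these factors vanishes, and this defines $\pi(a)$.

The zero locus therefore lies in a finite union of linear subspaces, each defined by $m$ equations. Every equation sets the character of a Jordan block at the centre of some $b$ equal to the character of a Jordan block at a foot of $b$, which is an earlier vertex. A Jordan block occurs on the side of the centre in at most one equation, because $\pi$ is injective and the centres are distinct. In other words, the equations are the edges of a forest on the set of Jordan blocks, and so they are linearly independent. Hence the zero locus has codimension $m$. As $S$ is a polynomial ring and the $\varepsilon_a$ are homogeneous of positive degree, the claim follows.

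By the claim, the Gysin sequences of the successive bundles break into short exact sequences. So $H_T^*(U^\varphi)=S/(\varepsilon_1,\dots,\varepsilon_m)\otimes\Ql$, and the smooth $T$-variety $U^\varphi$ is even. Neither the Chow groups nor the cohomology ring change on passing from $C$ to $C_0$. For $C_0$ both are the Weyl group invariants of those for $T$, see \cite[Proposition~6]{EG}. Thus $U^\varphi$ is even as a $C$-variety.

It remains to compare the two series. Let $P$ be the Poincar\'e polynomial of the flag variety of $C_0$, graded by codimension. By the projective bundle formula,
$$
\sum_j\dim\CH^C_j(U^\varphi)\,q^j=\frac{q^{\dim U^\varphi}\prod_{a=1}^m(1-q^{-\deg\varepsilon_a})}{q^{\dim C}\,(1-q^{-1})^{\dim T}\,P(q^{-1})}.
$$
The numerator is $\#U^\varphi(\bF_q)$, by the description as a tower of bundles, and the denominator is $\#C(\bF_q)$. Both polynomials depend only on the Jordan types.
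\end{proof}

\begin{cor}\label{cor:poly}
The functions $A^\ad_\bfv(q)$ and $A_{\bfv,\bfr}(q)$ are polynomials in $q$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:hua} and induction on $|\bfv|$ show that $A^\ad_\bfv$ is a rational function. It takes integer values at all prime powers, so it is a polynomial. For $A_{\bfv,\bfr}$ use Lemma~\ref{lem:subdivide}.
\end{proof}

\begin{thm}\label{thm:roots}
Let $F$ be a forest in $Q$ and $\bfr$ a rank vector for $\bfv$. Then $A_{\bfv,\bfr}\ne0$ if and only if $(\bfv,\bfr)$ is a positive root of $Q^+$. In that case $A_{\bfv,\bfr}$ is monic, of the degree $p(\bfv,\bfr)$ given by \eqref{eq:p}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:subdivide} we have $0\le A_{\bfv,\bfr}(q)\le A^{Q^+}_{(\bfv,\bfr)}(q)$ at all prime powers. Kac's theorem then shows that $A_{\bfv,\bfr}$ vanishes unless $(\bfv,\bfr)$ is a root, and that its degree is at most $p(\bfv,\bfr)$.

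Now apply this bound to the quiver $Q^+$ with the forest $F^+$. The Kac polynomial $A^{Q^+}_{(\bfv,\bfr)}$ is a sum over the rank vectors for $F^+$. The term in which all ranks are maximal counts the admissible representations, so it is $A_{\bfv,\bfr}$. By \eqref{eq:p} for $F^+$, every other non-zero term has degree less than $p(\bfv,\bfr)$. If $(\bfv,\bfr)$ is a root, then $A_{\bfv,\bfr}$ and $A^{Q^+}_{(\bfv,\bfr)}$ therefore have the same leading term $q^{p(\bfv,\bfr)}$.
\end{proof}

\section{Positivity}\label{sc:positive}

Put $\cH_\bfv=\CH^{G_\bfv}(N_\bfv)$ and $\cH=\bigoplus_\bfv\cH_\bfv$. We call $\bfv$ the {\em weight} and the dimension of a cycle its {\em degree}. By Proposition~\ref{prop:even}, the left side of Lemma~\ref{lem:hua} is the Hilbert series of $\cH$. The right side has the shape of the Hilbert series of a polynomial algebra. We will make $\cH$ into such an algebra.

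Products of the varieties $N_\bfv$ are also even, by Proposition~\ref{prop:even} for a disjoint union of copies of $Q$. So the K\"unneth formula holds for their Chow groups:
$$\CH^{G_{\bfv'}\times G_{\bfv''}}(N_{\bfv'}\times N_{\bfv''})=\cH_{\bfv'}\otimes\cH_{\bfv''}.$$

\subsection{Colliding eigenvalues}
Let $\Conf_n\subset\bA^n$ be the set of points with distinct coordinates. Suppose $X$ is a $G$-variety with an invariant map $z\colon X\to\bA^n$. Write $X^\circ=z^{-1}(\Conf_n)$. We define the {\em specialisation map}
$$
\spe\colon\CH^G(X^\circ)\to\CH^G(z^{-1}(0)),\qquad \spe(\alpha)=z^!\,\overline\alpha,
$$
where $\overline\alpha$ is any extension of $\alpha$ to $X$. This is well defined. Two extensions differ by a sum of classes, each supported on a locus $z_i=z_j$. The map $z^!$ factors through the Gysin map of the function $z_i-z_j$, which kills such a class by \eqref{eq:gysin}, as the trivial character has Euler class zero.

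Let $\uw=(\bfw_1,\dots,\bfw_n)$ be a sequence of dimension vectors, possibly zero, with sum $\bfv$. Put $G_{\uw}=\prod_jG_{\bfw_j}$ and
$$
P_{\uw}=\Big\{(x,\varphi,z)\in U_\bfv\times\fg_\bfv\times\bA^n\ \Big|\ \varphi\in\End(x),\ \det(t-\varphi_i)=\prod_j(t-z_j)^{w_{j,i}}\ \text{for all }i\Big\}.
$$
The fibre over $0$ is $N_\bfv$. Over $\Conf_n$, the representation $x$ is the direct sum of the generalised eigenspaces of $\varphi$, and these are admissible. The projections onto them are polynomials in $\varphi$ whose coefficients are regular on $\Conf_n$. Subtracting $z_j$ from $\varphi$ on the $j$th summand therefore gives
$$
P_{\uw}^\circ\simeq\Big(G_\bfv\times^{G_{\uw}}\prod_jN_{\bfw_j}\Big)\times\Conf_n.
$$
Given $\alpha_j\in\cH_{\bfw_j}$, we write $\langle\alpha_1,\dots,\alpha_n\rangle$ for the class $\alpha_1\times\dots\times\alpha_n\times[\Conf_n]$ on $P^\circ_{\uw}$.

\begin{lem}\label{lem:product}
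The product $\alpha_1\alpha_2=\spe\langle\alpha_1,\alpha_2\rangle$ makes $\cH$ a commutative and associative algebra with unit, graded by weight and by degree.
\end{lem}

\begin{proof}
The expression $\spe\langle\alpha_1,\dots,\alpha_n\rangle$ is symmetric in the $\alpha_j$, as one sees by permuting the coordinates $z_j$. Its degree is the sum of their degrees. The unit is $1\in\cH_0=\bQ$, because $P_{(\bfv,0)}=N_\bfv\times\bA^2$. For associativity it is enough to prove
$$(\alpha_1\alpha_2)\alpha_3=\spe\langle\alpha_1,\alpha_2,\alpha_3\rangle.$$

Let $\delta^!$ be the Gysin map of the function $z_1-z_2$. Choose an extension $\overline\beta$ of $\langle\alpha_1,\alpha_2\rangle$ to $P_{(\bfw_1,\bfw_2)}$. The class $\delta^!\overline\beta$ lives on $N_{\bfw_1+\bfw_2}\times\bA^1$. By homotopy invariance it is determined by its Gysin restriction to $0\in\bA^1$, so it equals $\alpha_1\alpha_2\times[\bA^1]$.

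Choose also an extension $\overline\alpha$ of $\langle\alpha_1,\alpha_2,\alpha_3\rangle$ to $P_{(\bfw_1,\bfw_2,\bfw_3)}$. Over the open set where $z_3\ne z_1,z_2$, splitting off the generalised eigenspace of $z_3$ identifies this variety with the one induced from $P_{(\bfw_1,\bfw_2)}\times N_{\bfw_3}\times\bA^1$. There the classes $\overline\alpha$ and $\overline\beta\times\alpha_3\times[\bA^1]$ agree away from $z_1=z_2$, so they have the same image under $\delta^!$. Hence $\delta^!\overline\alpha$ is an extension of $\langle\alpha_1\alpha_2,\alpha_3\rangle$ to $P_{(\bfw_1+\bfw_2,\bfw_3)}$. Taking its Gysin restriction to the origin gives the required identity.
\end{proof}

\subsection{Splitting off summands}
Let $\bfv=\bfv'+\bfv''$ and fix a corresponding decomposition $V_i=V_i'\oplus V_i''$. Let $R^\off\subset R_\bfv$ and $\fg^\off\subset\fg_\bfv$ be the subspaces of maps whose diagonal blocks are zero. Projection defines
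$$\sigma\colon N_\bfv\to R^\off\oplus\fg^\off.$$
Since admissibility can be tested on summands, the zero locus of $\sigma$ is $N_{\bfv'}\times N_{\bfv''}$.

Put $L=G_{\bfv'}\times G_{\bfv''}$. We let $L\times\bG_m$ act through the homomorphism to $G_\bfv$ given by $(g',g'',a)\mapsto(ag',g'')$, and we restrict equivariant classes along it without further mention. The factor $\bG_m$ acts trivially on the zero locus. So $\sigma^!\alpha\in(\cH_{\bfv'}\otimes\cH_{\bfv''})[s]$ for $\alpha\in\cH_\bfv$. On $R^\off$ and $\fg^\off$ the factor $\bG_m$ has weights $\pm1$. Their Euler classes are thus monic in $s$ up to sign, and can be inverted as Laurent series in $s^{-1}$. Define
$$
\Delta_{\bfv',\bfv''}(\alpha)=\frac{\sigma^!\alpha}{\eu(R^\off)}\in(\cH_{\bfv'}\otimes\cH_{\bfv''})((s^{-1})),\qquad\Delta(\alpha)=\sum_{\bfv'+\bfv''=\bfv}\Delta_{\bfv',\bfv''}(\alpha).
$$
The two extreme components are
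\begin{equation}\label{eq:counit}
\Delta_{0,\bfv}(\alpha)=1\otimes\alpha,\qquad\Delta_{\bfv,0}(\alpha)=\tau(\alpha)\otimes1.
\end{equation}
Here $\tau\colon\cH_\bfv\to\cH_\bfv[s]$ is restriction along the multiplication $G_\bfv\times\bG_m\to G_\bfv$. The constant term of $\tau(\alpha)$ is $\alpha$.

\begin{lem}\label{lem:coproduct}
We have $\Delta(\alpha_1\alpha_2)=\Delta(\alpha_1)\Delta(\alpha_2)$.
\end{lem}

\begin{proof}
Let $\alpha_j\in\cH_{\bfw_j}$, put $\uw=(\bfw_1,\bfw_2)$, and fix $\bfv'+\bfv''=\bfw_1+\bfw_2=\bfv$. By a {\em splitting} we mean a pair of decompositions $\bfw_j=\bfw_j'+\bfw_j''$ with $\bfw_1'+\bfw_2'=\bfv'$. The map $\sigma$ is defined on all of $P_{\uw}$. Its zero locus $Y$ is the union over splittings of the closed sets $P_{\uw'}\times_{\bA^2}P_{\uw''}$, and these are disjoint over $\Conf_2$. Put $\alpha=\langle\alpha_1,\alpha_2\rangle$. Since Gysin maps commute with one another,
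\begin{equation}\label{eq:commute}
\Delta_{\bfv',\bfv''}(\alpha_1\alpha_2)=\spe\Big(\frac{\sigma^!\alpha}{\eu(R^\off)}\Big),
\end{equation}
where $\spe$ is taken for $Y\to\bA^2$, one power of $s$ at a time. Fix a splitting, and let $\beta$ be the part of $\sigma^!\alpha$ on the corresponding piece of $Y^\circ$. We compute $\beta$, leaving the factor $\Conf_2$ out of the notation.

The variety $P_{\uw}^\circ$ is a bundle over $G_\bfv/G_{\uw}$ with fibre $N_{\bfw_1}\times N_{\bfw_2}$. The splitting determines a connected component $L/K$ of the $\bG_m$-fixed locus in the base, where $K=G_{\uw'}\times G_{\uw''}$. Let $\nu$ be its normal bundle, and let
$$
i\colon L\times^K(N_{\bfw_1}\times N_{\bfw_2})\to P^\circ_{\uw}
$$
be the inclusion of its preimage. This is a regular embedding with normal bundle $\nu$. The class $i^!\alpha$ is $\alpha_1\times\alpha_2$, restricted to the group $K\times\bG_m$. Write $R_j^\off$, $\fg_j^\off$ and $\sigma_j$ for the objects attached to the decomposition $\bfw_j=\bfw_j'+\bfw_j''$. Our piece of $Y^\circ$ is the zero locus of $\sigma_1\times\sigma_2$ in the source of $i$, and the other pieces are disjoint from that source.

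By \eqref{eq:gysin}, the pushforward of $\sigma^!\alpha$ to $P^\circ_{\uw}$ is $\eu(R^\off)\eu(\fg^\off)\,\alpha$. Apply $i^!$ and then $(\sigma_1\times\sigma_2)^!$ to this identity. The self-intersection formula gives
$$
\eu(\nu)\prod_{j=1,2}\eu(R_j^\off)\eu(\fg_j^\off)\cdot\beta=\eu(R^\off)\eu(\fg^\off)\cdot\big(\sigma_1^!\alpha_1\times\sigma_2^!\alpha_2\big).
$$
The fibre of $\nu$ is $\fg_\bfv/(\operatorname{Lie}L+\operatorname{Lie}G_{\uw})$. So $\fg^\off=\fg_1^\off\oplus\fg_2^\off\oplus\nu$ as representations of $K\times\bG_m$. All the Euler classes above are invertible as Laurent series, and cancelling gives
$$
\frac{\beta}{\eu(R^\off)}=\Delta_{\bfw_1',\bfw_1''}(\alpha_1)\times\Delta_{\bfw_2',\bfw_2''}(\alpha_2).
$$

Each coefficient of this series is a finite sum of classes $(\alpha_1'\times\alpha_1'')\times(\alpha_2'\times\alpha_2'')$, and it remains to specialise such a class. Choose extensions of $\langle\alpha_1',\alpha_2'\rangle$ to $P_{\uw'}$ and of $\langle\alpha_1'',\alpha_2''\rangle$ to $P_{\uw''}$. Take their exterior product and apply the Gysin map of the diagonal $\bA^2\to\bA^2\times\bA^2$. The result extends our class to $P_{\uw'}\times_{\bA^2}P_{\uw''}\subset Y$, and its Gysin restriction to the origin is $\alpha_1'\alpha_2'\otimes\alpha_1''\alpha_2''$. Summing over splittings in \eqref{eq:commute} proves the lemma.
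\end{proof}

\subsection{Freeness and positivity}
Let $\cH_+=\bigoplus_{\bfv\ne0}\cH_\bfv$ and $\cV=\cH_+/\cH_+^2$.

\begin{prop}\label{prop:free}
The algebra $\cH$ is the polynomial algebra on any homogeneous lift of a homogeneous basis of $\cV$.
\end{prop}

\begin{proof}
Let $\bfw\neq 0$ and let $\xi$ be a linear form on $\cV_\bfw$. View it as a form on $\cH$ that vanishes on $\cH_+^2$ and in all other weights. Define $\partial_\xi(\alpha)\in\cH$ as the coefficient of $s^0$ in $(\xi\otimes1)\Delta(\alpha)$. When $\xi\otimes1$ is applied to $\Delta(\alpha_1)\Delta(\alpha_2)$, the only surviving terms are those in which one of the two left-hand tensor factors has weight zero. So Lemma~\ref{lem:coproduct} and \eqref{eq:counit} show that $\partial_\xi$ is a derivation of $\cH$. It lowers weights by $\bfw$ and agrees with $\xi$ on $\cH_\bfw$.

The lifted basis generates $\cH$. Suppose there is a non-zero polynomial relation $f$, homogeneous of weight $\bfv$, and choose it with $|\bfv|$ minimal. Among the generators occurring in $f$, choose one, say $y$, whose weight $\bfw$ has $|\bfw|$ maximal. Let $\xi$ be the coordinate of $y$ in the basis of $\cV_\bfw$. Then $\partial_\xi y=1$, and $\partial_\xi$ kills all the other generators in $f$. Hence $\partial f/\partial y$ is a non-zero relation of smaller weight, a contradiction.
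\end{proof}

Let $c\colon\cH\to\cH$ be multiplication by the equivariant first Chern class of $\bigoplus_iV_i$. It preserves the weight and lowers the degree by one.

\begin{lem}\label{lem:injective}
The operator $c$ is a derivation of $\cH$, and the operator it induces on $\cV$ is injective.
\end{lem}

\begin{proof}
Chern classes commute with Gysin maps, and the first Chern class is additive over the generalised eigenspaces. So $c$ is a derivation. Write $\tau(\alpha)=\alpha+sD(\alpha)+\cdots$. By Lemma~\ref{lem:coproduct} the map $\tau$ is multiplicative, so $D$ is also a derivation. Both therefore act on $\cV$. The operator $D$ raises the degree by one, and so it is locally nilpotent.

On $\cH_\bfv$ we have $\tau(c\alpha)=(c+|\bfv|s)\tau(\alpha)$, whence $Dc-cD=|\bfv|$. Take $0\ne\alpha\in\cV_\bfv$ and let $n$ be maximal with $D^n\alpha\ne0$. Then $D^{n+1}c\alpha=(n+1)|\bfv|\,D^n\alpha\neq0$, so $c\alpha\ne0$.
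\end{proof}

\begin{thm}\label{thm:positive}
Let $Q$ be any quiver and $F$ a forest in $Q$. For every dimension vector $\bfv$ and rank vector $\bfr$, the polynomial $A_{\bfv,\bfr}(q)$ has non-negative integer coefficients. The same holds for $A^\ad_\bfv(q)$, for any marking of $F$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:subdivide} it suffices to treat $A^\ad_\bfv$. Let $\cV_\bfv(q)$ be the generating series of $\cV_\bfv$ by degree, a Laurent series in $q^{-1}$. Propositions~\ref{prop:even} and~\ref{prop:free} give
$$
\sum_\bfv Z_\bfv(q)X^\bfv=\exp\Bigg(\sum_{n\ge1}\frac1n\sum_{\bfv\ne0}\cV_\bfv(q^n)X^{n\bfv}\Bigg).
$$
Lemma~\ref{lem:hua} is an identity between series whose coefficients are rational functions of $q$, so we may expand it in $q^{-1}$. Comparing the two formulas, by induction on $|\bfv|$, we find $\cV_\bfv(q)=A^\ad_\bfv(q)/(q-1)$. By Lemma~\ref{lem:injective},
$$
A^\ad_\bfv(q)=q\,(1-q^{-1})\,\cV_\bfv(q)=\sum_j\dim(\cV_\bfv/c\cV_\bfv)_j\;q^{j+1}.\qedhere
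$$
\end{proof}

Taking $F$ empty recovers the theorem of \cite{HLRV}, which we have not used. The two forests of Remark~\ref{rem:examples} give the following.

\begin{cor}[Deletion/contraction]\label{cor:delcon}
Let $e$ be a non-loop edge. The decomposition $A_\bfv=\sum_rA_{\bfv,r}$ by the rank of $x_e$ is a sum of polynomials in $\bN[q]$. In particular, if $v_{t(e)}=v_{h(e)}>0$ then
$$
A^Q_\bfv(q)-A^{Q\backslash e}_\bfv(q)-A^{Q/e}_{\bfv/e}(q)\in\bN[q].
$$
\end{cor}

\begin{proof}
Representations with $x_e=0$ are representations of $Q\backslash e$, and those with $x_e$ invertible are equivalent to representations of $Q/e$. The difference is the sum of the remaining terms.
\end{proof}

\begin{cor}\label{cor:top}
Let $Q$ have no oriented cycles. The absolutely indecomposable representations of $Q$ over $\bF_q$ with given dimension vector and given top are counted by a polynomial in $\bN[q]$. The same is true with the socle in place of the top.
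\end{cor}

\section{Rank decomposition of the quiver variety}\label{sc:variety}

Fix a forest $F$, an indivisible $\bfv$ and a generic $\lambda\in\bC^{Q_0}$. Let $\cM$ be the complex variety of Subsection~\ref{ssc:nakajima}, and let $\cM_\bfr\subset\cM$ be the locus of pairs $(x,y)$ with $x\in R_{\bfv,\bfr}$.

\begin{rem}
For a single edge $e$, the two extreme strata are the analogues of the pieces in \cite{AMRV}. Where $x_e=0$, the map $y_e$ drops out of the equations. So this stratum is a vector bundle of rank $v_{t(e)}v_{h(e)}$ over the quiver variety of $Q\backslash e$. Where $x_e$ is invertible, we use it to identify $V_{t(e)}$ with $V_{h(e)}$. The equation at $t(e)$ then determines $y_e$, which cancels from the sum of the equations at the two ends. So that stratum is the quiver variety of $Q/e$, with parameter $\lambda_{t(e)}+\lambda_{h(e)}$ at the new vertex.
\end{rem}

To treat all the strata we pass to finite fields. Fix a non-trivial additive character of $\bF_q$, and write $\cL_f$ for the Artin--Schreier sheaf of a function $f$.

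\begin{lem}\label{lem:conf}
Let $a_0,\dots,a_n\in\bF_q$ have sum zero, and suppose that no proper non-empty subsum is zero. Put $f=\sum_ja_jz_j$. Then $H_c^*(\Conf_{n+1},\cL_f)$ is concentrated in degree $n+2$, and every eigenvalue of Frobenius on it equals $q$.
\end{lem}

\begin{proof}
For $n=0$ we have $f=0$ on $\bA^1$. For $n>0$ the linear form $f$ is not zero, so $H_c^*(\bA^{n+1},\cL_f)=0$. Thus $H_c^j(\Conf_{n+1},\cL_f)\simeq H_c^{j-1}(B,\cL_f)$, where $B$ is the union of the diagonals. The variety $B$ is stratified by configuration spaces of fewer points, on each of which $f$ satisfies the same hypothesis. By induction we get the statement on eigenvalues, and vanishing for $j>n+2$. Finally, $\Conf_{n+1}$ is the product of the line of translations with a smooth affine variety of dimension $n$, from which $\cL_f$ is pulled back. Artin's theorem gives vanishing for $j<n+2$.
\end{proof}

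We also need the acyclicity lemma of Peskine and Szpiro \cite[Lemme~1.8]{PS}, in its graded form. Let $C_m\to\dots\to C_1\to C_0$ be a finite complex of finitely generated graded modules over a positively graded polynomial ring. If every non-zero $C_n$ has depth at least $n$ and the homology is finite dimensional, then the homology vanishes at $C_n$ for all $n>0$. Depth is used in a similar way in equivariant topology, for the Atiyah--Bredon sequence; see \cite{AFP}.

\begin{thm}\label{thm:strata}
For every rank vector $\bfr$, the compactly supported cohomology of $\cM_\bfr$ with rational coefficients vanishes in odd degrees, and
$$
\sum_j\dim H_c^{2j}(\cM_\bfr,\bQ)\,q^j=q^{p(\bfv)}A_{\bfv,\bfr}(q).
$$
\end{thm}

\begin{proof}
Spread out $\lambda$, the strata and the principal bundle $\mu^{-1}(\lambda)\to\cM$ over a finitely generated subring of $\bC$. At a general closed point, $\lambda$ stays generic and the Betti numbers of $\cM_\bfr$ are unchanged. We may therefore work over $\bF_q$. Write $\overline G=\overline G_\bfv$ and $p=p(\bfv)$. An absolutely indecomposable $x$ has $(q-1)q^{\dim\End(x)-1}$ automorphisms, so the description of the fibres of $\mu$ in Subsection~\ref{ssc:nakajima} gives
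$$
\#\cM_\bfr(\bF_{q^a})=q^{ap}A_{\bfv,\bfr}(q^a)\qquad\text{for all }a\ge1.
$$
By the trace formula, it suffices to show that $H_c^*(\cM_\bfr)$ vanishes in odd degrees and that all Frobenius eigenvalues in degree $2j$ equal $q^j$.

{\em Passing to endomorphisms.} Let $P$ be the variety of pairs $(x,\varphi)$ with $x\in R_{\bfv,\bfr}$ and $\varphi\in\End(x)$. Let $\cL$ be the Artin--Schreier sheaf of $-\sum_i\lambda_i\Tr\varphi_i$ on $P$. On $R_{\bfv,\bfr}\times R_\bfv^*\times\fg_\bfv$ consider the invariant function
$$
\sum_i\Tr\big((\mu(x,y)_i-\lambda_i)\varphi_i\big)=\sum_e\Tr\big(y_e(\varphi_{h(e)}x_e-x_e\varphi_{t(e)})\big)-\sum_i\lambda_i\Tr\varphi_i.
$$
It is linear in $\varphi$ and affine linear in $y$. The direct image with compact supports of its Artin--Schreier sheaf along $\varphi$ is, up to shift and twist, the constant sheaf on the locus $\mu=\lambda$. Along $y$ it is the sheaf $\cL$ on $P$. Keeping track of the shifts, we get
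\begin{equation}\label{eq:fourier}
H_c^{j}(\cM_\bfr)\simeq H_c^{j-2(p-1)}([P/\overline G],\cL)(1-p).
\end{equation}

{\em Stratifying by eigenvalues.} Let $P^{(n)}\subset P$ be the locus where $\varphi$ has exactly $n+1$ distinct eigenvalues on $\bigoplus_iV_i$. The union $P^{(0)}\cup\dots\cup P^{(n)}$ is closed. Ordering the eigenvalues gives a finite map onto $P^{(n)}$, and the symmetric group acts simply transitively on its fibres. Its source is the disjoint union of the varieties
$$
(G_\bfv\times^{G_{\uw}}X)\times\Conf_{n+1},\qquad X=\prod_{j=0}^nN_{\bfw_j,\bfr_j}.
$$
The union is over the ordered decompositions $(\bfv,\bfr)=\sum_j(\bfw_j,\bfr_j)$ with all $\bfw_j\ne0$, and $N_{\bfw_j,\bfr_j}$ denotes the variety of representations in $R_{\bfw_j,\bfr_j}$ with a nilpotent endomorphism. The sheaf $\cL$ pulls back to $\cL_f$, where $f=-\sum_j(\lambda\cdot\bfw_j)z_j$. Put $\overline G_{\uw}=G_{\uw}/\bG_m$. It follows that $H_c^*([P^{(n)}/\overline G],\cL)$ is a direct summand of a finite sum of spaces
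\begin{equation}\label{eq:summand}
H_c^*([X/\overline G_{\uw}])\otimes H_c^*(\Conf_{n+1},\cL_f),
\end{equation}
compatibly with Frobenius and with the action of the polynomial ring $S=H^*(B\overline G)$.

{\em Weights.} By Lemma~\ref{lem:subdivide} and Proposition~\ref{prop:even}, $X$ is even as a $G_{\uw}$-variety. The scalars act trivially, so $H_c^*([X/G_{\uw}])\simeq H_c^*([X/\overline G_{\uw}])\otimes H_c^*(B\bG_m)$. The statements on parity and eigenvalues therefore hold for $\overline G_{\uw}$ too. As $\lambda$ is generic, Lemma~\ref{lem:conf} applies to $f$. We conclude from \eqref{eq:summand} that $H_c^j([P^{(n)}/\overline G],\cL)$ vanishes unless $j-n$ is even, and that its Frobenius eigenvalues all equal $q^{(j-n)/2}$.

In the spectral sequence of the stratification, the differential $d_a$ raises $j$ by $1$ and $n$ by $a$. It commutes with Frobenius, so it is zero unless $a=1$. Let $C_n$ be the graded dual of $H_c^*([P^{(n)}/\overline G],\cL)$. The duals of the $d_1$ form a finite complex of $S$-modules
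$$\cdots\to C_2\to C_1\to C_0.$$
Its homology is dual to the associated graded space of $H_c^*([P/\overline G],\cL)$. By \eqref{eq:fourier} this is finite dimensional.

{\em Depth.} Let $K\subset G_{\uw}$ be the subgroup of elements with total determinant $1$ on each of the $n+1$ summands. Let $\bG_m^n$ act by scalars on the summands numbered $1,\dots,n$. Then $\bG_m^n\times K\to\overline G_{\uw}$ is an isogeny, so it does not change equivariant cohomology, and $\bG_m^n$ acts trivially on $X$. Hence
$$
H_c^*([X/\overline G_{\uw}])^*\simeq\Ql[s_1,\dots,s_n]\otimes H_c^*([X/K])^*
$$
up to a shift of grading, where the stars denote graded duals. This is a finitely generated module over $H^*(B\overline G_{\uw})$ on which $s_1,\dots,s_n$ is a regular sequence, unless it is zero. The ring $H^*(B\overline G_{\uw})$ is finite over $S$, so the module is finitely generated and of depth at least $n$ over $S$ as well. By \eqref{eq:summand} the same is true of $C_n$.

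The acyclicity lemma now shows that the complex has homology only at $C_0$. This means that restriction
$$H_c^j([P/\overline G],\cL)\to H_c^j([P^{(0)}/\overline G],\cL)$$
is injective. The target vanishes for odd $j$, and has all Frobenius eigenvalues equal to $q^{j/2}$ for even $j$. By \eqref{eq:fourier} the same holds for $H_c^j(\cM_\bfr)$.
\end{proof}

\begin{cor}
Let $Y\subset\cM$ be a closed union of rank strata. For every $j$ the sequence
$$
0\to H_c^j(\cM\setminus Y,\bQ)\to H_c^j(\cM,\bQ)\to H_c^j(Y,\bQ)\to0
$$
is exact.
\end{cor}

\begin{proof}
Both $Y$ and its complement are unions of strata, so neither has odd cohomology with compact supports. The connecting maps therefore vanish.
\end{proof}

\section{An example: three parallel edges}\label{sc:example}

Let $Q$ have two vertices and three edges from the first to the second, and let $F$ consist of one edge $e$. Deleting $e$ leaves the Kronecker quiver, and contracting it leaves one vertex with two loops. We compute the contribution of rank one.

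Apply Lemma~\ref{lem:hua} to $Q^+$, and write its left side as $Z^{(0)}+uZ^{(1)}+\cdots$, where $u$ records the rank. The terms linear in $u$ give
$$
\sum_\bfv A_{\bfv,1}(q)X^\bfv=(q-1)\,Z^{(1)}/Z^{(0)}.
$$
For a partition $\pi$, let $l(\pi)$ be its number of parts and $a_\pi$ the order of the centraliser of a nilpotent matrix of type $\pi$. Put $\langle\pi,\rho\rangle=\sum_{i,j}\min(\pi_i,\rho_j)$. Between $\bF_q[t]$-modules of types $\pi$ and $\rho$ there are $q^{\langle\pi,\rho\rangle}$ maps, of which $(q^{l(\pi)}-1)(q^{l(\rho)}-1)/(q-1)$ have rank one. Therefore
\begin{align*}
Z^{(0)}&=\sum_{\pi,\rho}\frac{q^{2\langle\pi,\rho\rangle}}{a_\pi a_\rho}X_1^{|\pi|}X_2^{|\rho|},\\
(q-1)Z^{(1)}&=\sum_{\pi,\rho}\frac{q^{2\langle\pi,\rho\rangle}(q^{l(\pi)}-1)(q^{l(\rho)}-1)}{a_\pi a_\rho}X_1^{|\pi|}X_2^{|\rho|}.
\end{align*}
Dividing, we find $A_{(1,1),1}=q^2$ and $A_{(1,2),1}=A_{(2,1),1}=q^2+q$. Next,
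$$
A_{(2,2),1}=\Big(q^2+\frac{2q^2}{q-1}+\frac{q^6}{(q-1)^2}\Big)-\frac{2(q^2+q)}{q-1}-\frac{q^4}{(q-1)^2}=q^4+2q^3+3q^2+2q.
$$
The table below shows the full decomposition for $\bfv=(2,2)$ and $\bfv=(2,3)$. The last row is the Kac polynomial, given by Hua's formula.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
r&\bfv=(2,2)&\bfv=(2,3)\\\hline
0&q+1&1\\
1&q^4+2q^3+3q^2+2q&q^4+2q^3+4q^2+3q+1\\
2&q^5+q^3&q^6+q^5+2q^4+2q^3+q^2\\\hline
&q^5+q^4+3q^3+3q^2+3q+1&q^6+q^5+3q^4+4q^3+5q^2+3q+2
\end{array}
$$
The degrees are $5-(2-r)^2$ and $6-(2-r)(3-r)$, in agreement with Theorem~\ref{thm:roots}. For $\bfv=(2,2)$ the rows $r=0$ and $r=2$ are the deletion and the contraction, and the row $r=1$ is the difference in Corollary~\ref{cor:delcon}. For $\bfv=(2,3)$ there is no contraction. The variety $\cM$ then has dimension $12$, and the three rows, multiplied by $q^6$, give the Betti numbers of its three strata.

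We end by checking that the hypotheses are needed. Take a quiver of type $\widetilde A_2$ with $\bfv=(1,1,1)$. Its Kac polynomial is $q+2$. If we prescribe the ranks of all three edges, the three spanning trees contribute $1$ each, and the rank vector $(1,1,1)$ contributes $q-1$. So Theorem~\ref{thm:positive} fails once the edges contain a cycle. Similarly, the top and the socle cannot both be prescribed in Corollary~\ref{cor:top}. On the square formed by two paths of length two from a source to a sink, a toric representation has simple top and simple socle only if all four maps are non-zero, and again there are $q-1$ of these.

\end{document}
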